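\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, top=3cm, bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{prop}{\textsc{Proposition}}[section]
\newtheorem{thm}[prop]{\textsc{Theorem}}
\newtheorem{cor}[prop]{\textsc{Corollary}}
\newtheorem{lemma}[prop]{\textsc{Lemma}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{\textsc{Definition}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\widetilde{\mathcal{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}

\title[Linear independence forces freeness]{Linear independence forces freeness in the equivariant concordance group}
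\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Kojima--Yamasaki homomorphism $\eta\colon\C\to\Q(t)$ on the equivariant concordance group factors through a free product, and that its polar part away from $0$, $\infty$ and the roots of unity factors through a free group. Hence arbitrary strongly invertible knots for which these polar parts are linearly independent form a basis of a free subgroup.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A \emph{strong inversion} of a knot $K\subset S^3$ is an orientation preserving smooth involution of $S^3$ which maps $K$ to itself and reverses its orientation. The knot cuts the fixed circle into two arcs, and a \emph{direction} is the choice of one of them, the \emph{half-axis} $h$, together with an orientation of it. Sakuma \cite{sakuma} showed that directed strongly invertible knots, taken up to equivariant concordance, form a group $\C$ under the equivariant connected sum. We refer to \cite{boyle_issa} for the details.

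Alfieri and Boyle \cite{alfieri_boyle} suggested that $\C$ should contain a nonabelian free group. Di Prisa \cite{diprisa} proved that $\C$ is not abelian, by showing that certain commutators of torus knots are nontrivial, and Di Prisa and Framba \cite{solvable} used Milnor invariants to prove that it is not solvable. These results produce nontrivial commutators, but they do not tell us which relations can hold among given knots. On the other hand, there are many computable homomorphisms from $\C$ to abelian groups \cite{sakuma,boyle_issa,moth,miller_powell}, and on the face of it they say nothing about commutators.

In this paper we show that one such homomorphism controls the nonabelian relations as well, for arbitrary knots. Let us define it. Let $e$ be one of the two arcs into which the fixed points divide $K$. Push the circle $h\cup e$ to a curve $a$ on the boundary of a regular neighbourhood of $K\cup h$. There is exactly one way of twisting $a$ around $h$ and $e$ which makes it null-homologous in $S^3\setminus(K\cup h)$, and we use this one. We denote by
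$$\eta(K)\in\Q(t)$$
the \emph{Kojima--Yamasaki function} \cite{kojima_yamasaki} of the link $K\cup a$. This is the equivariant linking number of $a$ with its $0$-framed push-off in the infinite cyclic cover of $S^3\setminus K$. It is invariant under $t\mapsto t^{-1}$, it vanishes at $t=1$, and modulo $\Lambda=\Q[t^{\pm1}]$ it is the Blanchfield pairing $\Bl(a,a)$. The map $\eta$ is a homomorphism on $\C$, and a close relative of the moth polynomial of \cite{moth}. Let $\Lambda_c\subset\Q(t)$ be the ring of functions with no poles other than $0$, $\infty$ and roots of unity.

\begin{thm}\label{main}
Let $H$ be any subgroup of $\C$. Then $\eta|_H$ is a composition
$$H\twoheadrightarrow F*\bigl(\mathop{*}_{i\in I}A_i\bigr)\longrightarrow\Q(t),$$
where $F$ is a free group and the second homomorphism embeds each $A_i$ in $\Lambda_c$. In particular $\eta\colon\C\to\Q(t)/\Lambda_c$ factors through a free group.
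\end{thm}

\begin{cor}\label{free}
Let $K_1,\dots,K_m$ be directed strongly invertible knots. Suppose that $\eta(K_1),\dots,\eta(K_m)$ are linearly independent over $\Q$, and that their span meets $\Lambda_c$ in dimension at most one. Then $K_1,\dots,K_m$ freely generate a free subgroup of $\C$.
\end{cor}

Thus if $\eta(K)\notin\Lambda_c$ and $J$ satisfies any nontrivial relation with $K$, then $\eta(J)$ is a rational multiple of $\eta(K)$. The hypothesis of Corollary \ref{free} is easy to meet (see Subsection \ref{examples}), so the free subgroups expected by Alfieri and Boyle are a special case. The next consequence needs no assumption on poles.

\begin{cor}\label{center}
If $\eta(J)\neq0$, then the normal closure of $J$ in $\C$ contains a nonabelian free group. In particular $\eta$ vanishes on the center of $\C$ and on every amenable normal subgroup.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proof}
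The union of $K$ with its half-axis is a $\theta$-curve, and this defines a homomorphism from $\C$ to Taniyama's cobordism group $\Theta$ of $\theta$-curves (see \cite{taniyama} and \cite[Section 3.2]{diprisa}). The definition of $\eta$ makes sense for every $\theta$-curve with edges $e,e',h$, if we put $K=e\cup e'$. We prove the theorem for subgroups of $\Theta$, which is enough.

We associate with a $\theta$-curve two functions on the characters of its Alexander module. The first is a Casson--Gordon signature \cite{casson_gordon}. It forces the metabolizer of a slice sum to match summands in pairs. The second is a twisted version of $\eta$ with values in the affine group of the line. It prevents two matched pairs from crossing, except in a situation that we can describe exactly.

Several ingredients are known. Gilmer \cite{gilmer} combined metabolizers and Casson--Gordon functions in a Witt group, and Livingston and Naik \cite{livingston_naik} exploited the fact that Casson--Gordon signatures reduce to the linking form. The twisted version of $\eta$ is modelled on the Gassner representation of string links \cite{klw}. We eliminate terms from functional equations by finite differences, as in the classical proof of the Darmois--Skitovich theorem.

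\subsection{Levels}
A \emph{module} will be a $\Lambda$-module of finite dimension over $\Q$. It is \emph{aperiodic} if no eigenvalue of $t$ is a root of unity. Every module is canonically the direct sum of an aperiodic part and a part on which all eigenvalues are roots of unity.

Let $D\in\Z[t]$ with $D(0)\neq0$. A \emph{$D$-level} is a pair of positive integers $(N,k)$ such that $N>1$ is a power of an odd prime $p$, the first and last coefficients of $D$ are prime to $p$, and $t^k=1$ in $\Z[t]/(N,D)$. For almost all $p$ every power of $p$ occurs in a $D$-level. A statement holds \emph{eventually} if for some $D$ it holds at all $D$-levels. A $DD'$-level is both a $D$-level and a $D'$-level, so finitely many such statements eventually hold together. Multiplying $D$ by an integer excludes any finite set of primes. We write $\zeta=\exp(2\pi i/N)$.

For a module $V$, let $V_{(p)}$ be the $\Z_{(p)}$-span of a basis and let $V_N=V_{(p)}/NV_{(p)}$. Eventually, two given bases yield the same $V_{(p)}$, this lattice is invariant under $t^{\pm1}$, and $t^k=1$ on $V_N$. Moreover a given exact sequence of modules eventually induces an exact sequence of the groups $V_N$, and a given nondegenerate form is eventually unimodular on $V_{(p)}$. We use these facts without further mention.

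By a \emph{function on $V$} we mean a family of functions on the finite groups $V_N$, one for each level $(N,k)$, defined eventually. Identities between functions are required to hold eventually. Means are taken over $V_N$ at each level, and $\Delta_uf(v)=f(v+u)-f(v)$.

\subsection{The group of data}
Let $\Aff$ be the group of maps $z\mapsto xz+y$ of $\CC$, written as pairs, so that $(x,y)(x',y')=(xx',y+xy')$.

\begin{defn}
A \emph{datum} $X$ consists of an aperiodic module $V$, a nondegenerate $t$-invariant alternating form $\omega\colon V\times V\to\Q$, a linear form $\alpha\colon V\to\Q$, complex valued functions $\eta_1,\eta_2,\dots$ on $V$, and a rational valued function $f$ on $V$. We require that $f(0)=0$ and
\begin{equation}\label{cong}
f(v)\equiv\frac{\omega(v,t^kv)}{N^2}\pmod{\Z_{(p)}}\qquad\text{for }v\in V_{(p)}.
\end{equation}
We put $\xi_n(v)=\zeta^{\alpha((1-t^n)v)}$, $\Phi_n=(\xi_n,\eta_n)$ and $\Phi=(f,\Phi_1,\Phi_2,\dots)$.
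\end{defn}

We regard $\Phi$ as a function with values in the group $\Q\times\Aff\times\Aff\times\cdots$, written multiplicatively. An identity involving $\Phi$ means that for each component separately the identity holds eventually. Since $1-t^n$ is invertible on $V$, the restriction of $\alpha$ to a submodule is determined by that of $\xi_1$. If $\alpha\neq0$, then each $\xi_n$ is eventually a nontrivial character, so it has mean zero.

The product and the conjugate of data are defined by
$$XX'=\bigl(V\oplus V',\ \omega\oplus\omega',\ \alpha\oplus\alpha',\ \Phi(v)\Phi'(v')\bigr),\qquad \overline X=(V,-\omega,-\alpha,\Phi^{-1}).$$
We write $X\sim X'$ if there is a submodule $L\subset V\oplus V'$, Lagrangian for $\omega\oplus-\omega'$, such that $\Phi(v)=\Phi'(v')$ for $(v,v')\in L$. A composition of linear Lagrangian relations is Lagrangian, so $\sim$ is an equivalence relation. It is compatible with products, and the diagonal shows that $X\overline X\sim1$. Hence the equivalence classes form a group $\M$.

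The data with $V=0$ form an abelian subgroup $T$ of $\M$, which is a complex vector space. The map $\eps(X)=\Phi(0)$ is a retraction of $\M$ onto $T$. We call $X$ \emph{normalized} if $\eps(X)$ is trivial. Thus $\M=\M_1\rtimes T$, where $\M_1$ consists of the classes of normalized data.

Define $\hat\alpha\in V$ by $\omega(\hat\alpha,\cdot)=\alpha$, let $B$ be the additive group $\Q^\Z$, and put
$$b(X)=\bigl(\omega(\hat\alpha,t^n\hat\alpha)\bigr)_{n\in\Z}\in B.$$
If $X\sim X'$ by means of $L$, then $(\hat\alpha,\hat\alpha')\in L^\perp=L$, so $b(X)=b(X')$. Hence $b\colon\M\to B$ is a homomorphism.

The congruence \eqref{cong} is used only in the following lemma.

\begin{lemma}\label{rigid}
Let $X$ be a datum and $u\in V$. If $\Delta_u\Delta_uf=0$, then $u=0$.
\end{lemma}
\begin{proof}
At each level the sequence $j\mapsto f(v+ju)$ is affine and periodic, hence constant. Therefore $f(v+u)-f(v)-f(u)=0$ for all $v$, and \eqref{cong} gives
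$$\omega\bigl(v,(t^k-t^{-k})u\bigr)\in N^2\Z_{(p)}\qquad\text{for all }v\in V_{(p)}.$$
So there is a $D$ which annihilates $V$ and such that $(t^{2k}-1)u\in N^2V_{(p)}$ at all $D$-levels. Fix a $D$-level $(p,k_0)$ with $p$ a large prime. Then $(p^j,k_0p^{j-1})$ is a $D$-level for every $j\geq1$.

If an endomorphism $S$ of $V_{(p)}$ is congruent to $1$ modulo $p$, then $1+S+\dots+S^{p-1}$ is congruent to $p$ modulo $p^2$, because $p$ is odd. Applying this repeatedly, we see that $t^{2k_0p^{j-1}}-1$ equals $p^{j-1}(t^{2k_0}-1)$ up to an automorphism of $V_{(p)}$. Hence $(t^{2k_0}-1)u\in p^{j+1}V_{(p)}$ for all $j$. So $(t^{2k_0}-1)u=0$, and $u=0$ since $V$ is aperiodic.
\end{proof}

\subsection{Unique factorization}
A \emph{splitting} of a normalized datum $X$ is an ordered orthogonal decomposition $V=W_1\oplus\dots\oplus W_r$ into submodules such that
$$\Phi(w_1+\dots+w_r)=\Phi(w_1)\cdots\Phi(w_r)\qquad\text{for }w_i\in W_i.$$
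The restrictions $X|W_i$ are then normalized data, with product $X$. A \emph{letter} is a normalized datum with $V\neq0$ which has no splitting into two nonzero parts. Every normalized datum splits into letters. Two letters \emph{commute} if $\Phi(v)\Phi'(v')=\Phi'(v')\Phi(v)$ for all $v$ and $v'$.

\begin{lemma}\label{refine}
Two splittings of $X$ into letters consist of the same submodules. If two of these occur in opposite orders in the two splittings, the corresponding letters commute.
\end{lemma}
\begin{proof}
Consider first two orthogonal decompositions $V=U_1\oplus U_2=U_1'\oplus U_2'$ over both of which $f$ is additive. Let $P_1,P_2$ be the projections of the first one. For $x\in U_1'$ and $y\in U_2'$ we have $\Delta_x\Delta_yf=0$, that is,
$$\Delta_{P_1x}\Delta_{P_1y}f(u_1)+\Delta_{P_2x}\Delta_{P_2y}f(u_2)=0\qquad\text{for all }u_i\in U_i.$$
The second term has mean zero as a function of $u_2$, so the first term vanishes. Lemma \ref{rigid}, applied to $X|U_1$, gives $P_1U_1'\cap P_1U_2'=0$. The same holds for $P_2$, so $V$ is the direct sum of the four submodules $P_iU_j'$. Since $U_j'\subset P_1U_j'\oplus P_2U_j'$, counting dimensions shows that these inclusions are equalities. So the projections of the two decompositions commute.

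Now let $(W_i)$ and $(W_j')$ be splittings into letters. Apply the above to $W_i$, $W_j'$ and their orthogonal complements. We get $W_i=\bigoplus_j(W_i\cap W_j')$, and this is a splitting of $X|W_i$. Hence $W_i$ is contained in one $W_j'$, and by symmetry they are equal. For the last claim, set all the other variables to zero in the two product formulas.
\end{proof}

A datum is \emph{reduced} if there is no nonzero isotropic submodule $U$ such that $\Phi(v+u)=\Phi(v)$ for $v\in U^\perp$ and $u\in U$. If such a $U$ exists, then $X$ induces a datum on $U^\perp/U$, which is equivalent to $X$ by means of $\{(v,[v]):v\in U^\perp\}$. So every class has a reduced representative. The next lemma says that reduced data cancel like reduced words.

\begin{lemma}\label{tripod}
Let $X_1,X_2,X_3$ be reduced normalized data with $X_1X_2X_3\sim1$. Then there are normalized data $Y_1,Y_2,Y_3$ such that
$$X_1\cong\overline Y_3Y_1,\qquad X_2\cong\overline Y_1Y_2,\qquad X_3\cong\overline Y_2Y_3.$$
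\end{lemma}
\begin{proof}
In this proof $\Phi^i$ and $f^i$ denote the functions of $X_i$. Let $L\subset V_1\oplus V_2\oplus V_3$ be a Lagrangian submodule on which $\Phi^1\Phi^2\Phi^3=1$, and let $\pi_i\colon L\to V_i$ be the projections. The submodule $U=L\cap V_i$ is isotropic, and its orthogonal complement in $V_i$ is $\pi_i(L)$. On $L$ the value of $\Phi^i$ is determined by the other two coordinates, so $\Phi^i$ is $U$-invariant on $\pi_i(L)$. Since $X_i$ is reduced, $L\cap V_i=0$ and $\pi_i$ is onto.

Put $L_{ij}=L\cap(V_i\oplus V_j)$ and $d_i=\dim V_i$. Then $L_{ij}$ injects into $V_i$ and into $V_j$. As $L_{12}=\ker\pi_3$ and $L_{13}=\ker\pi_2$, we have
$$\dim L_{12}+\dim L_{13}=\tfrac12(d_1+d_2-d_3)+\tfrac12(d_1+d_3-d_2)=d_1.$$
Suppose that $u=\pi_1x=\pi_1z$ with $x\in L_{12}$ and $z\in L_{13}$. Apply $\Delta_x\Delta_z$ to the identity $f^1+f^2+f^3=0$ on $L$. This kills $f^2$ and $f^3$, and leaves $\Delta_u\Delta_uf^1=0$. So $u=0$ by Lemma \ref{rigid}. Therefore $V_1=\pi_1L_{13}\oplus\pi_1L_{12}$, and this sum is orthogonal because $L$ is isotropic. The same holds for $V_2$ and $V_3$.

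Using $x\in L_{12}$, $y\in L_{23}$ and $z\in L_{13}$ as coordinates, the relation becomes
$$\Phi^1(z,x)\,\Phi^2(x,y)\,\Phi^3(y,z)=1.$$
Setting two of the variables to zero gives
$$\Phi^2(x,0)=\Phi^1(0,x)^{-1},\quad \Phi^3(y,0)=\Phi^2(0,y)^{-1},\quad \Phi^1(z,0)=\Phi^3(0,z)^{-1}.$$
Setting only $y=0$ then gives $\Phi^1(z,x)=\Phi^1(z,0)\Phi^1(0,x)$, and similarly for $\Phi^2$ and $\Phi^3$. So the three decompositions are splittings. Each $L_{ij}$ is isotropic, hence it is the graph of an anti-isometry between $\pi_iL_{ij}$ and $\pi_jL_{ij}$. We can therefore take $Y_1=X_1|\pi_1L_{12}$, $Y_2=X_2|\pi_2L_{23}$ and $Y_3=X_3|\pi_3L_{13}$.
\end{proof}

\subsection{A map to a free product}
\begin{prop}\label{algebra}
There are a free group $F_0$ and homomorphisms
$$\Psi\colon\M\to T*B*F_0,\qquad \tilde\eps\colon T*B*F_0\to T,\qquad \tilde b\colon T*B*F_0\to B$$
with $\tilde\eps\Psi=\eps$ and $\tilde b\Psi=b$. The map $\tilde\eps$ is the identity on $T$ and trivial on $B$, while $\tilde b$ is the identity on $B$ and trivial on $T$.
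\end{prop}
\begin{proof}
Let $X$ be a letter with $\alpha\neq0$. Let $c_n$ and $d_n$ be the means of $\eta_n$ and of $\xi_n^{-1}\eta_n$, and regard $c=(c_n)$ and $d=(d_n)$ as elements of $T$. Then
$$X=c\,X^*d,\qquad\text{where }\eta_n^*=\eta_n-c_n-d_n\xi_n.$$
As $\xi_n$ has mean zero, this is the only way of writing $X=cX^*d$ with $c,d\in T$ so that $\eta^*_n$ and $\xi_n^{-1}\eta^*_n$ have mean zero for all $n$. We call the datum $X^*$ the \emph{core} of $X$. The condition on the means is preserved by passing to $\overline{X^*}$, so $\overline X=d^{-1}\,\overline{X^*}\,c^{-1}$ is the corresponding expression for $\overline X$. We call $X$ a \emph{rotation} if $\eta_n^*=0$ for all $n$.

Let $F_0$ be generated by the isomorphism classes $[X^*]$ of the cores of the letters with $\alpha\ne0$ which are not rotations. We impose the relations $[\overline{X^*}]=[X^*]^{-1}$, and $[X^*]=1$ whenever $X^*\cong\overline{X^*}$. This group is free. For a letter $X$ define an element of $T*B*F_0$ by
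$$\psi(X)=\begin{cases}1&\text{if }\alpha=0,\\ c\cdot b(X)\cdot d&\text{if $X$ is a rotation},\\ c\cdot[X^*]\cdot d&\text{otherwise.}\end{cases}$$
Then $\psi(\overline X)=\psi(X)^{-1}$, and $\psi(gXg^{-1})=g\psi(X)g^{-1}$ for $g\in T$.

We claim that commuting letters $X,X'$ have commuting images. We may assume that $\alpha$ and $\alpha'$ are nonzero. Commutation in $\Aff$ means that
$$(1-\xi_n'(v'))\,\eta_n(v)=(1-\xi_n(v))\,\eta'_n(v').$$
Taking the mean over $v'$, over $v$, and over both, we get $\eta_n=c_n'(1-\xi_n)$, $\eta_n'=c_n(1-\xi'_n)$ and $c_n=c'_n$. So both letters are rotations, and both images lie in the abelian group $cBc^{-1}$. This proves the claim.

For a normalized datum $X$, let $\psi(X)$ be the product of the values of $\psi$ over a splitting into letters. By Lemma \ref{refine}, two such splittings differ by a sequence of transpositions of adjacent commuting letters, so $\psi(X)$ is well defined. Clearly $\psi(XX')=\psi(X)\psi(X')$, and the two formulas above for $\overline X$ and $gXg^{-1}$ remain true.

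By Lemma \ref{tripod}, $\psi(X_1)\psi(X_2)\psi(X_3)=1$ whenever the $X_i$ are reduced and normalized and $X_1X_2X_3\sim1$. The case $X_3=1$ shows that all reduced representatives of a class in $\M_1$ have the same image. The general case shows that the resulting map on $\M_1$ is a homomorphism. It is equivariant for conjugation by $T$, so it extends by the identity of $T$ to a homomorphism $\Psi$ on $\M=\M_1\rtimes T$.

Finally, define $\tilde\eps$ and $\tilde b$ on $T$ and $B$ as in the statement, and put $\tilde\eps[X^*]=\eps(X^*)$ and $\tilde b[X^*]=b(X^*)$. This respects the relations of $F_0$, since $T$ and $B$ are torsion free. For every letter we have $\tilde\eps\psi(X)=\eps(X)$ and $\tilde b\psi(X)=b(X)$. Letters and $T$ generate $\M$, so the proposition follows.
\end{proof}

\subsection{The datum of a $\theta$-curve}
\begin{prop}\label{topology}
There is a homomorphism $\Theta\to\M$, $\theta\mapsto X_\theta$, such that:
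\begin{enumerate}
\item $\eps(X_\theta)$ is the sequence of the coefficients of $t,t^2,\dots$ in the Laurent expansion of $\eta(\theta)$ at $0$;
\item $b(X_\theta)=0$ if and only if $\eta(\theta)\in\Lambda_c$.
\end{enumerate}
\end{prop}

The proof occupies this subsection.

\medskip\noindent\emph{The exterior.}
Let $Y$ be the exterior of $\theta$. Its boundary consists of two pairs of pants $P_0,P_1$ around the vertices and three annuli around the edges, and $H_*(Y,P_0;\Z)=0$. Choose arcs $\gamma_i\subset P_i$ running from the circle around $e$ to the circle around $h$, and take the initial point $*$ of $\gamma_0$ as base point. The group $\pi_1(P_0)$ is free on the meridian $\mu$ of $e$ and the meridian $m$ of $h$, the latter based along $\gamma_0$. The curve of the introduction is the loop
$$a=\gamma_0\,\ell_h\,\gamma_1^{-1}\ell_e^{-1},$$
where $\ell_h$ and $\ell_e$ cross the annuli around $h$ and $e$, with the twisting which makes $a$ null-homologous in $Y$.

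The exterior of a sum $\theta_1\#\theta_2$ is the union of $Y_1$ and $Y_2$ along a pair of pants. If we base the loops of $Y_2$ along the path $\ell_e$ of $Y_1$, then
\begin{equation}\label{sum}
a=a_1a_2,\qquad\mu_2=\mu_1,\qquad m_2=a_1^{-1}m_1a_1.
\end{equation}

\medskip\noindent\emph{The module.}
Let $M$ be the $0$-surgery on $K$, let $M_k$ and $M_\infty$ be its cyclic covers, and let $A=H_1(M_\infty;\Z)$. The meridian $\mu$ determines a map $\pi_1(M)\to A\rtimes\Z$, and we denote by $\phi$ its second component. Let $V$ be the aperiodic part of $H^1(M_\infty;\Q)=\Hom(A,\Q)$, with $(tv)(x)=v(tx)$. Put $\alpha(v)=v(a)$.

Let $\omega$ be the cup product, evaluated on a lift of a capped Seifert surface. By Milnor duality \cite{milnor} it is nondegenerate. Moreover, if $Z$ is the exterior of a slice disk for $K$, then the image of $H^1(Z_\infty;\Q)$ in $H^1(M_\infty;\Q)$ is Lagrangian. Both statements pass to aperiodic parts, since these are orthogonal summands. For a sum of $\theta$-curves, $(V,\omega,\alpha)$ is the orthogonal sum of the triples of the summands.

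A finitely generated torsion $\Z[t^{\pm1}]$-module becomes a free $\Z[1/r]$-module of finite rank after inverting a suitable integer $r$. So eventually each $v\in V_N$ is a $t^k$-invariant homomorphism $A\to\Z/N$. The same applies to $H_1(Z_\infty;\Z)$. Discarding finitely many primes in this way is what allows us to work with a rational Lagrangian; compare the discussion of \cite{gilmer} in \cite{friedl}.

\medskip\noindent\emph{Twisted coefficients.}
Fix a level. Let $R$ be the ring of skew Laurent series $\sum_{n\geq n_0}E_nt^n$, whose coefficients are $k$-periodic sequences $E\colon\Z\to\CC$, with $(tEt^{-1})(i)=E(i-1)$. It is the ring of $k\times k$ matrices over $\CC((z))$, where $z=t^k$. For $v\in V_N$ define $\rho_v\colon A\rtimes\Z\to R^\times$ by
$$\rho_v(x,n)=E_xt^n,\qquad E_x(i)=\zeta^{v(t^{-i}x)}.$$
This is the representation induced from the character $(x,kn)\mapsto\zeta^{v(x)}z^n$ of $A\rtimes k\Z$. The following is the usual argument of Casson and Gordon.

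\begin{lemma}\label{acyclic}
Let $(Z,Z_0)$ be a finite CW pair, with homomorphisms $\phi\colon\pi_1(Z)\to\Z$ and $\rho\colon\pi_1(Z)\to R^\times$ such that each $\rho(g)t^{-\phi(g)}$ is a sequence of powers of $\zeta$. If $H_*(Z,Z_0;\F_p(t))=0$, then the homology and the cohomology of $(Z,Z_0)$ with coefficients in $R$ vanish.
\end{lemma}
\begin{proof}
The matrices $\rho(g)$ have entries in $\Z[\zeta][z^{\pm1}]$. Modulo $1-\zeta$, the complex with coefficients in column vectors becomes the complex with coefficients in $\F_p[t^{\pm1}]$, viewed over $\F_p[z^{\pm1}]$. This is acyclic over $\F_p(z)$. The ranks of the differentials cannot be smaller before the reduction, so the original complex is acyclic over $\CC((z))$.
\end{proof}

The hypothesis holds if $H_*(Z,Z_0;\Z)=0$, as one sees by putting $t=1$. It also holds, with $Z_0$ empty, for a circle on which $\phi\ne0$. Hence it holds for the exteriors of knots and of slice disks, and for $M$ by Mayer--Vietoris.

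\medskip\noindent\emph{The functions $\eta_n$.}
Pull $\rho=\rho_v$ back to $\pi_1(Y)$, so that $\rho(\mu)=t$ and $\rho(m)=1$. The elements of $H^1(Y,*;R)$ are the crossed homomorphisms, that is, the maps $\delta\colon\pi_1(Y)\to R$ with $\delta(gg')=\delta(g)+\rho(g)\delta(g')$. By Lemma \ref{acyclic} they restrict bijectively to those of $P_0$. So there is exactly one with
$$\delta(\mu)=0,\qquad\delta(m)=1.$$
Write $\delta(a)=\sum E_nt^n$ and define $\eta_n(v)=E_n(0)$.

Consider a sum $\theta_1\#\theta_2$. The restriction of $\delta$ to $Y_1$ is $\delta_1$. By \eqref{sum} we have $\delta(\mu_2)=0$ and $\delta(m_2)=\rho(a_1)^{-1}$. By uniqueness, the restriction to $Y_2$ is $\delta_2(\cdot)\rho(a_1)^{-1}$. Hence
$$\delta(a)=\delta_1(a_1)+\rho(a_1)\,\delta_2(a_2)\,\rho(a_1)^{-1}.$$
Conjugation by $\rho(a_1)=E_{a_1}$ multiplies the value at $0$ of the coefficient of $t^n$ by $E_{a_1}(0)/E_{a_1}(-n)=\xi_n(v_1)$. So $\Phi_n$ is multiplicative under sums.

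\medskip\noindent\emph{The function $f$.}
Let $Q$ be a closed oriented $3$-manifold with classes $\chi\in H^1(Q;\Z/N)$ and $\kappa\in H^1(Q;\Z)$. The bordism group $\Omega_3(\Z/N\times\Z)$ is cyclic of order $N$, generated by the lens space $L(N,1)$ with $\kappa=0$. It is detected by $\langle\chi\smile\beta\chi,[Q]\rangle$, where $\beta$ is the Bockstein homomorphism. So some multiple $rQ$ bounds a $4$-manifold $Z$ over which both classes extend. Following \cite{casson_gordon}, put
$$\sigma(Q,\chi)=\tfrac1r(\sign_\chi Z-\sign Z).$$
Here $\sign_\chi$ is the signature twisted by the character $\zeta^\chi z^\kappa$, where $z=\exp(is)$ and $s>0$ is small. This number does not depend on $Z$, and modulo $\Z$ it is a bordism invariant. On the generator it equals $\pm(1-2(N-1)/N)$, so
\begin{equation}\label{bordism}
\sigma(Q,\chi)\equiv\pm\tfrac2N\langle\chi\smile\beta\chi,[Q]\rangle\pmod\Z.
\end{equation}
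Here and below, signs depend only on conventions.

Take $Q=M_k$ and $\kappa=\phi/k$, and let $\chi_v$ be given by $(x,kn)\mapsto v(x)$. We compute \eqref{bordism} from the exact sequence of cochain complexes with $\Z_{(p)}$ coefficients
$$0\to C^*(M_k)\to C^*(M_\infty)\xrightarrow{\,t^k-1\,}C^*(M_\infty)\to0,$$
whose connecting map we call $\partial$. Let $v\in V_{(p)}$, and lift a cocycle for $\chi_v$ to a cochain on $M_k$. On $M_\infty$ this cochain has the form $\tilde v+Nu$, where $\tilde v$ is a cocycle representing $v$. Then $du$ represents $\beta\chi_v$, and $(t^k-1)u=-(t^k-1)\tilde v/N$. Thus $\beta\chi_v=-\partial\bigl((t^k-1)v/N\bigr)$.

The map $\partial$ is compatible with cup products, and on $H^2(M_\infty)$ it turns evaluation on the capped Seifert surface into evaluation on $[M_k]$. Therefore
$$\langle\chi_v\smile\beta\chi_v,[M_k]\rangle\equiv\pm\frac{\omega(v,(t^k-1)v)}{N}=\pm\frac{\omega(v,t^kv)}{N}\pmod N.$$
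So, with the appropriate sign,
$$f(v)=\pm\tfrac12\bigl(\sigma(M_k,\chi_v)-\sigma(M_k,0)\bigr)$$
satisfies \eqref{cong}. This completes the definition of $X_\theta$.

For a sum $\theta_1\#\theta_2$, let $M'$ and $M''$ be the $0$-surgeries of the summands. Attaching a round handle to $(M'\sqcup M'')\times I$ along the two meridians gives a cobordism $Z$ to $M$, homotopy equivalent to $M'\cup_\mu M''$. The representation $\rho_v$ extends over $Z$, and $H_*(Z;\F_p(t))=0$ by Mayer--Vietoris. By Lemma \ref{acyclic}, the twisted signature of the $k$-fold cover $Z_k$ is zero. So $\sigma$ is additive up to the term $\sign Z_k$, which does not depend on $v$. Hence $f$ is additive, and $X_{\theta_1\#\theta_2}\cong X_{\theta_1}X_{\theta_2}$.

\medskip\noindent\emph{Slice $\theta$-curves.}
To obtain a homomorphism on $\Theta$, it remains to show that $X_\theta\sim1$ when $\theta$ is concordant to the planar $\theta$-curve. Let $W$ be the exterior of the concordance, so that $H_*(W,P_0;\Z)=0$. The part $\partial Y\times I$ of $\partial W$ carries $a$ to a curve of the same kind in the exterior $P_0\times I$ of the planar $\theta$-curve. That curve is null-homologous in $W$, hence in $P_0\times I$. So it is the boundary of $\gamma_0\times I$, and $a$ is null-homotopic in $W$.

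The concordance also gives a slice disk for $K$, whose exterior $Z$ contains $W$. Let $L\subset V$ be the Lagrangian coming from $Z$. Eventually every $v\in L_N$ extends to a $t^k$-invariant homomorphism $H_1(Z_\infty;\Z)\to\Z/N$. Then $\rho_v$ extends over $Z$, and hence over $W$. By Lemma \ref{acyclic}, $\delta$ extends over $W$ too. So $\rho_v(a)=1$ and $\delta(a)=0$, which gives $\Phi_n(v)=1$ for all $n$. By the same lemma $\sigma(M_k,\chi_v)=-\sign Z_k$ for all $v\in L_N$, so $f(v)=0$. Thus $X_\theta\sim1$.

\medskip\noindent\emph{The values of $\eps$ and $b$.}
For $v=0$ the map $\delta$ takes values in $\Q(t)$, embedded in $R$ by expansion at $0$. Its class is the only element of the one-dimensional space $H^1(Y;\Q(t))$ which takes the value $1$ on the cycle $m$. Let $a'$ be a copy of $a$ pushed slightly into the neighbourhood of $\theta$. It crosses the meridian disk of $h$ once. So equivariant linking with $a'$ in $S^3\setminus K$ defines the same class, if $m$ is suitably oriented. Since $a$ is null-homologous in $Y$, it is the $0$-framed push-off of $a'$. Hence $\delta(a)=\eta(\theta)$, which proves (1).

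Let $a_0$ be the aperiodic component of $a$ in $A\otimes\Q$. The two parts of $A\otimes\Q$ are orthogonal for $\Bl$, so $\eta(\theta)\in\Lambda_c$ if and only if $\Bl(a_0,a_0)=0$ in $\Q(t)/\Lambda$. Let $\tr\colon\Q(t)/\Lambda\to\Q$ be the difference of the constant terms of the expansions at $0$ and at $\infty$. The form on $A\otimes\Q$ dual to the Milnor pairing is $\pm\tr\circ\Bl$; see \cite[Appendix]{litherland}. So, up to sign and order, the entries of $b(X_\theta)$ are the numbers $\tr(t^n\Bl(a_0,a_0))$. They all vanish exactly when $\Bl(a_0,a_0)=0$. This proves (2) and Proposition \ref{topology}.\hfill$\square$

\subsection{Conclusion}
Let $H$ be a subgroup of $\Theta$, and let $G$ be its image in $T*B*F_0$ under $\theta\mapsto\Psi(X_\theta)$. If $\eps(X_\theta)$ is trivial, then $\eta(\theta)$ is a polynomial in $t^{-1}$ by Proposition \ref{topology}(1). Being symmetric and vanishing at $1$, it is zero. Since $\tilde\eps\Psi=\eps$, it follows that $\eta$ descends to $G$, where it has the same kernel as $\tilde\eps$.

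By the Kurosh subgroup theorem, $G$ is the free product of a free group and of subgroups of the forms $G\cap gBg^{-1}$ and $G\cap gTg^{-1}$.

On $G\cap gBg^{-1}$ the map $\tilde\eps$ is trivial. So $\eta$ vanishes there, and so does $\tilde b$ by Proposition \ref{topology}(2). As $\tilde b$ is injective on $gBg^{-1}$, these subgroups are trivial.

On $G\cap gTg^{-1}$ the map $\tilde\eps$ is injective and $\tilde b$ is trivial. So $\eta$ embeds these subgroups in $\Lambda_c$. They are the groups $A_i$. Killing them gives the last assertion of Theorem \ref{main}, whose proof is now complete.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{free}]
Apply Theorem \ref{main} to the subgroup $H$ generated by the $K_j$. Each $A_i$ embeds in $\eta(H)\cap\Lambda_c$, which is trivial or infinite cyclic. So the quotient $G=F*(*_iA_i)$ is free. It is generated by $m$ elements and maps onto $\eta(H)\cong\Z^m$. Hence it has rank $m$, and the images of the $K_j$ are a basis. It follows that the $K_j$ satisfy no nontrivial relation.
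\end{proof}

\section{Further remarks}
\subsection{Examples, and the center}\label{examples}
Suppose that $a$ generates the rational Alexander module of $K$. Since $\Bl$ is nonsingular, the annihilator of $\Bl(a,a)$ is then generated by the Alexander polynomial $\Delta_K$. So $\eta(K)$ has a pole at every root of $\Delta_K$. This happens, for instance, whenever $\Delta_K$ is irreducible and the class of $a$ is nonzero.

It also happens for every $2$-bridge knot with a suitable direction. Write $K$ as a union of two trivial tangles, and let $h$ be the tunnel joining the midpoints of the two arcs of one of them. The $\pi$-rotation around $h$ extends over the other tangle, and gives a strong inversion with half-axis $h$. The knot group is generated by the meridians at the two ends of $h$, that is, by $\mu$ and $a\mu a^{-1}$. So $a$ generates the Alexander module. In particular the twist knots with Alexander polynomials $nt^2-(2n+1)t+n$, for $n\geq1$, have functions $\eta$ with distinct real poles different from $0$ and $\pm1$.

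\begin{proof}[Proof of Corollary \ref{center}]
Choose one of these twist knots $K$ so that $\eta(K)$ has a pole which is not a pole of $\eta(J)$, lying outside $0$, $\infty$ and the roots of unity. By Corollary \ref{free}, $J$ and $K$ freely generate a free group. Hence so do $J$ and $KJK^{-1}$.
\end{proof}

\subsection{Theta-curves and butterfly links}
We proved Theorem \ref{main} in $\Theta$, so it and both corollaries hold in that group as well. Miyazaki \cite{miyazaki} approached the noncommutativity of $\Theta$ through Gilmer's theorem, and the gap found by Friedl \cite{friedl} was circumvented in \cite{diprisa}. Neither Gilmer's theorem nor Miyazaki's argument is used above.

By \cite[Theorem 5]{taniyama}, a $\theta$-curve is slice if and only if its parallel links are strongly slice. The butterfly link of Boyle and Issa \cite{boyle_issa} is a parallel link of $K\cup h$; see \cite[Section 3.2]{diprisa}. Therefore, for knots as in Corollary \ref{free}, the butterfly link of every nontrivial reduced word in $K_1,\dots,K_m$ fails to be strongly slice, even if one forgets its symmetry.

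\subsection{Poles at roots of unity}
Theorem \ref{main} does not rule out relations within a family of knots whose functions $\eta$ all lie in $\Lambda_c$. Torus knots are such a family, so the commutators of \cite{diprisa} are not among those detected here. The reason is Lemma \ref{rigid}: if $t^k=1$ on a module, the right hand side of \eqref{cong} vanishes on it. We have not been able to remove the factors $A_i$, and we leave open whether $\eta\colon\C\to\Q(t)$ itself factors through a free group.

\begin{thebibliography}{DPF23b}

\bibitem[AB24]{alfieri_boyle}
Antonio Alfieri and Keegan Boyle, \emph{Strongly invertible knots, invariant surfaces, and the Atiyah--Singer signature theorem}, Michigan Math. J. \textbf{74} (2024), no.~4.

\bibitem[BI22]{boyle_issa}
Keegan Boyle and Ahmad Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. \textbf{15} (2022), no.~3, 1635--1674.

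\bibitem[CG86]{casson_gordon}
Andrew Casson and Cameron Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math., vol.~62, Birkh\"auser, 1986, pp.~181--199.

\bibitem[DP22]{diprisa}
Alessio Di Prisa, \emph{The equivariant concordance group is not abelian}, 2022, arXiv:2207.04985.

\bibitem[DPF23a]{moth}
Alessio Di Prisa and Giovanni Framba, \emph{A new invariant of equivariant concordance and results on 2-bridge knots}, 2023, arXiv:2303.08794.

\bibitem[DPF23b]{solvable}
Alessio Di Prisa and Giovanni Framba, \emph{Solvability of concordance groups and Milnor invariants}, 2023, arXiv:2312.02058.

\bibitem[Fri04]{friedl}
Stefan Friedl, \emph{Eta invariants as sliceness obstructions and their relation to Casson--Gordon invariants}, Algebr. Geom. Topol. \textbf{4} (2004), 893--934.

\bibitem[Gil83]{gilmer}
Patrick M. Gilmer, \emph{Slice knots in $S^3$}, Quart. J. Math. \textbf{34} (1983), 305--322.

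\bibitem[KLW01]{klw}
Paul Kirk, Charles Livingston, and Zhenghan Wang, \emph{The Gassner representation for string links}, Commun. Contemp. Math. \textbf{3} (2001), 87--136.

\bibitem[KY79]{kojima_yamasaki}
Sadayoshi Kojima and Masayuki Yamasaki, \emph{Some new invariants of links}, Invent. Math. \textbf{54} (1979), 213--228.

\bibitem[Lit84]{litherland}
Richard A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory, Contemp. Math., vol.~35, Amer. Math. Soc., 1984, pp.~327--362.

\bibitem[LN99]{livingston_naik}
Charles Livingston and Swatee Naik, \emph{Obstructing four-torsion in the classical knot concordance group}, J. Differential Geom. \textbf{51} (1999), 1--12.

\bibitem[Mil68]{milnor}
John Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, pp.~115--133.

\bibitem[Miy94]{miyazaki}
Katura Miyazaki, \emph{The theta-curve cobordism group is not abelian}, Tokyo J. Math. \textbf{17} (1994), 165--169.

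\bibitem[MP23]{miller_powell}
Allison N. Miller and Mark Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. Lond. Math. Soc. \textbf{107} (2023), 2025--2053.

\bibitem[Sak86]{sakuma}
Makoto Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), 1986, pp.~176--196.

\bibitem[Tan93]{taniyama}
Kouki Taniyama, \emph{Cobordism of theta curves in $S^3$}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 97--106.

\end{thebibliography}

\end{document}
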